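\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\zz}{\z/2}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\xr}{X(\rr)}
\newcommand{\yr}{Y(\rr)}
\newcommand{\br}{B(\rr)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\halg}{H^1_{\mathrm{alg}}}
\newcommand{\hcalg}{H^2_{\cc\text{-}\mathrm{alg}}}
\newcommand{\herm}{H_{\mathrm{herm}}}
\newcommand{\dbar}{\partial_{\bar z}}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
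\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Real algebraic morphisms on surfaces]{Real algebraic morphisms from surfaces to rationally simply connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth maps from a real algebraic surface $X$ to a real variety $Y$ are $\mathcal C^\infty$ limits of regular maps, for every $X$ and every smooth complete intersection $Y\subset\pp^n$ with $\sum d_i^2\le n$.

When $X$ has a real ruling, the answer is given by three explicit conditions, and it also covers toric varieties, homogeneous spaces and Del Pezzo surfaces of degree at least $4$. For the 2-sphere it reduces to a theorem of Mangolte.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ and $Y$ be smooth projective varieties over $\rr$, and let $\sigma$ denote complex conjugation. A map $\xr\to\yr$ is \emph{regular} if it comes from a real rational map defined at every real point. We ask which smooth maps are limits of regular maps in the $\mathcal C^\infty$ topology.

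A \emph{real ruling} of a surface $X$ is a real morphism $\rho\colon X\to B$ onto a smooth curve, with geometric generic fibre $\pp^1$. Every surface of negative Kodaira dimension which is not $\cc$-rational has one. Let $K'$ be the set of components of $\xr$ which are Klein bottles and map onto a component of $\br$. For these surfaces, Mangolte \cite[Theorem~1.1]{Ma} proved that a map $\xr\to S^2$ can be approximated if and only if it is homotopic to a regular map, if and only if its degree vanishes on the torus components and has constant parity on $K'$.

\bigskip
We extend this theorem from $S^2$ to the following targets $Y$. A variety which is not proper is called rationally connected if a smooth projective model is.

\begin{itemize}
\item[(A)] $Y\subset\pp^n_\rr$ is a smooth complete intersection of degrees $d_1,\dots,d_c\ge2$, with $c\geq1$ and $\sum d_i^2\le n$.
\item[(B)] $Y_\cc$ is toric.
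\item[(C)] $Y_\cc$ is rationally connected, $H_2(Y(\cc),\z)$ is torsion free, and the space of very free maps $\pp^1\to Y_\cc$ of any given class is either empty or irreducible and rationally connected.
\end{itemize}

Type (C) contains all real forms of the homogeneous spaces $G/P$ \cite{KP} and all Del Pezzo surfaces of degree at least $4$ (Lemma~\ref{lem:dp}). For a complex line bundle, $\deg_M$ denotes the degree on a component $M$ of $\xr$, taken modulo $2$ if $M$ is nonorientable.

\begin{theo}\label{theo:ruled}
Let $\rho\colon X\to B$ be a real ruling and let $Y$ be of type \textup{(A)}, \textup{(B)} or \textup{(C)}. For a smooth map $f\colon\xr\to\yr$, the following are equivalent:
\begin{enumerate}
\item $f$ is a $\mathcal C^\infty$ limit of regular maps;
\item the homotopy class of $f$ contains a regular map;
\item the three conditions below hold.
\begin{itemize}
\item[(a)] For each line bundle $L$ on $Y$, the value of $w_1(f^*L)$ on $X_b(\rr)$ is the same for all smooth real fibres $X_b$. An empty $X_b(\rr)$ gives the value $0$.
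\item[(b)] For each line bundle $L$ on $Y_\cc$, $\deg_Mf^*L$ vanishes when $M$ is a torus and has the same parity for all $M\in K'$.
\item[(c)] For each line bundle $L$ on $Y_\cc$ with $\sigma^*L\cong L^{-1}$ and each component $O$ of $\br$, the sum $\sum_{\rho(M)\subset O}\deg_Mf^*L$ is even.
\end{itemize}
\end{enumerate}
\end{theo}

The sphere $S^2$ is the real part of a quadric surface. There $\cO(1,1)$ is trivial on $S^2$, $\cO(1,0)$ has degree $\pm1$ and $\cO(1,-1)$ has degree $\pm2$. So (a) and (c) are automatic, and (b) is Mangolte's condition.

For types (A) and (B), the hypothesis on $X$ can be removed altogether. Let $\halg(X)\subset H^1(\xr,\zz)$ consist of the classes $w_1$ of line bundles on $X$, and let $\hcalg(X)\subset H^2(\xr,\z)$ consist of the classes $c_1$ of line bundles on $X_\cc$. A \emph{Hermitian line bundle} is a line bundle $L$ on $X_\cc$ with a real trivialization of $L\otimes\sigma^*L$. Over $\xr$ it carries a definite Hermitian form, whose sign is locally constant. The pairs $(c_1,\text{sign})$ form a subgroup
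$$
\herm(X)\subset H^2(\xr,\z)\oplus H^0(\xr,\zz)\;.
$$

\begin{theo}\label{theo:general}
Let $X$ be any real surface and let $Y$ be of type \textup{(A)} or \textup{(B)}. If $X$ has a real ruling, $Y$ may also be of type \textup{(C)}. For a smooth map $f\colon\xr\to\yr$, the following are equivalent:
\begin{enumerate}
\item $f$ is a $\mathcal C^\infty$ limit of regular maps;
\item the homotopy class of $f$ contains a regular map;
\item $f^*$ maps $\halg(Y)$, $\hcalg(Y)$ and $\herm(Y)$ into the corresponding groups of $X$.
\end{enumerate}
For type \textup{(A)}, these conditions amount to $f^*w_1(\cO(1))\in\halg(X)$.
\end{theo}

Thus, for $Y$ of type (A), regular maps are dense whenever $\yr$ misses a hyperplane. An example is the quartic $x_1^4+\dots+x_{16}^4=1$. Here is a case where the target is again a surface.

\begin{cor}\label{cor:two}
Let $\rho\colon X\to B$ be a real ruling, and let $Y$ be a Del Pezzo surface of degree $4$ whose real part is two spheres. A smooth map $\xr\to\yr$ is a limit of regular maps if and only if its degree vanishes on each torus component and its total degree above each component of $\br$ is even.
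\end{cor}

Both theorems fail for general rationally connected targets (Remark~\ref{rem:quartic}). We do not know whether the bound in (A) is optimal.

\bigskip
Maps to $S^2$ are classically governed by $\hcalg$ \cite[Chapter~13]{BCR}; see \cite{JM} for $\cc$-rational sources. Kucharz \cite{Ku} treated $\rr$-rational surfaces as targets. Approximation of maps homotopic to regular ones is known for homogeneous spaces \cite{BK} and for uniformly retract rational varieties \cite{Ba}. These two results do not say which homotopy classes contain regular maps. They also do not reach our targets in general: a variety of type (A) or (C) may have a disconnected real part, and is then not retract rational.

For curves, Benoist and Wittenberg \cite{BW} introduced tight approximation. We use the following case of a recent theorem of Wu.

\begin{theo}[{\cite[Theorem~1]{Wu}}]\label{theo:wu}
Let $B$ be a real curve and let $\cZ\to B$ be proper and flat, with $\cZ$ regular and with smooth, geometrically rationally connected generic fibre. Every $\sigma$-equivariant holomorphic section defined near $\br$ is a $\mathcal C^\infty$ limit, on $\br$, of real algebraic sections.
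\end{theo}

We fibre $X$ over a curve and approximate $f$ by a map which is algebraic on every real fibre. This gives a smooth section of a space of maps, to which we apply Theorem~\ref{theo:wu}.

The use of a pencil and of an Abel map is due to de Jong, He and Starr \cite{dJHS}, and universal torsors enter this method in \cite{Zh}. Wu \cite{Wu} also uses a pencil, on surfaces without real points. The removal of a $\bar\partial$-error by inserting many rational curves comes from Gournay \cite{Go} and Du, Guo and Xie \cite{DGX}; related constructions appear in \cite{Wu,St}. We carry it out in a twisted universal torsor, with control of all derivatives along $\br$, singular fibres included.

\medskip
\paragraph{\textbf{Convention.}} The varieties $X$, $Y$, $B$ are smooth, projective, geometrically irreducible, of positive dimension, and have real points. Equivariant means $\sigma$-equivariant. We use the deformation theory of free curves and of their trees as in \cite[II.3, II.7]{Ko96}.

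\section{Algebraic morphisms and universal torsors}\label{sec:torsor}

Let $Y$ be of type (A), (B) or (C). Then $Y(\cc)$ is simply connected, $H_2(Y(\cc),\z)$ is torsion free, and $\pic(Y_\cc)=H^2(Y(\cc),\z)$. Let $S$ be the real torus with character group $\pic(Y_\cc)$. As $\yr\neq\varnothing$, there is a universal $S$-torsor $\cT\to Y$ over $\rr$ \cite{CS}. The boundary map $\pi_2(Y(\cc))\to\pi_1(S(\cc))$ is an isomorphism, so $\cT(\cc)$ is $2$-connected.

For an $S$-torsor $\xi$ on $X$, let $P_\xi\to X\times Y$ be the scheme of isomorphisms between the pull-backs of $\xi$ and $\cT$. Over $X_\cc$ it is a locally trivial bundle with fibre $\cT$. A section of $P_\xi$ over an $X$-scheme $U$ is a morphism $s\colon U\to Y$ together with an isomorphism $\xi_U\cong s^*\cT$. For type (A) we have $S=\mathbb G_m$, and we identify torsors with line bundles so that $\cT$ corresponds to $\cO(1)$.

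\begin{lem}\label{lem:lift}
In Theorem~\ref{theo:general}, \textup{(1)}$\Rightarrow$\textup{(2)}$\Rightarrow$\textup{(3)}. If \textup{(3)} holds, then $f$ lifts to a continuous section of $P_\xi(\rr)\to\xr$ for some $\xi$. For type \textup{(A)}, such a lift exists as soon as $f^*w_1(\cO(1))\in\halg(X)$.
\end{lem}

\begin{proof}
Close maps are homotopic. A regular map is a morphism outside finitely many nonreal points of $X$, and line bundles and their trivializations extend across these points. This gives the two implications.

Every real torus is a product of copies of $\mathbb G_m$, of its Weil restriction from $\cc$, and of the circle. So an $S$-torsor is a finite list of real, complex and Hermitian line bundles. Over $\xr$, these are classified topologically by $w_1$, by $c_1$ and by $(c_1,\text{sign})$. Condition (3) therefore provides $\xi$, factor by factor. For type (A) the only factor is $\cO(1)$.
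\end{proof}

\begin{rem}\label{rem:quartic}
Let $Y\subset\pp^4$ be a small smooth perturbation of the quartic $(|x|^2+3)^2=16(x_1^2+x_2^2)$. It is Fano, and $\yr\subset\rr^4$ is diffeomorphic to $S^1\times S^2$. The generator $\cO(1)$ of $\pic(Y_\cc)$ is trivial on $\yr$, so every $f$ satisfies (3). The inclusion of the standard sphere as a factor has a nonzero class in $H_2(\yr,\zz)$. Regular maps push algebraic classes to algebraic classes \cite[11.3]{BCR}, and $\halg(Y)=0$. Hence this inclusion is not homotopic to a regular map. Note that the sphere acquires a real ruling when two conjugate points are blown up.
\end{rem}

\section{Rational curves on the target}\label{sec:curves}

In this section we work over $\cc$. Put $\cE=T_\cT/S$, so that there is an exact sequence
$$
0\to\Omega_Y\to\cE^*\to\pic(Y)\otimes\cO_Y\to0
$$
whose extension class is given by $c_1$. A \emph{bouquet} at $y$ is a pointed stable map formed by a component contracted to $y$, which carries the marked point, and by rational curves attached to that component. The next lemma is a variant of a construction of Koll\'ar \cite{Ko00}.

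\begin{lem}\label{lem:family}
There is a Euclidean open set $\cF\subset\operatorname{Mor}(\pp^1,Y)$ such that $r^*\cE$ is ample for all $r\in\cF$, and $r\mapsto r(0)$ is a surjective submersion $\cF\to Y$ with connected fibres.
\end{lem}

\begin{proof}
Let $\cM$ be the stack of one-pointed stable maps of genus $0$ whose components are all free. It is smooth over $Y$, and nodes can be smoothed within each fibre $\cM_y$.

Choose components $M_1,\dots,M_l$ of the space of very free maps, with $l\geq3$ and repetitions allowed, whose curves cover $Y$ and whose classes span $H_2(Y,\mathbb Q)$. This is possible because every point lies on a very free curve, rational curves span $H_2(Y,\mathbb Q)$, and any rational curve smooths to a very free one after very free teeth are added \cite[IV.3.9, IV.3.13, II.7.9--10]{Ko96}.

For general $y$, form the bouquets with one curve from each irreducible component of each fibre $M_{i,y}$. They form an irreducible family. Over the geometric generic point of $Y$, this family is Galois invariant. So it lies in a connected component $\cM_1$ of $\cM$ whose general fibre over $Y$ is connected.

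On such a bouquet, $H^0(\cE^*)=0$. Indeed, a section projects to a constant element of $\pic(Y)\otimes\cc$ which has degree $0$ on every component. This element is zero, and $\Omega_Y$ has no nonzero section on a very free curve.

Every point of $Y$ is joined to a general point by a curve of some $M_i$, so it lies on one of the bouquets. Move the marked point there and smooth. We find that the open set $\cF_1\subset\cM_1$ of irreducible curves with $H^0(\cE^*)=0$, that is with $\cE$ ample, surjects onto $Y$. Its fibres are connected over a dense open set $U$.

Now fix any $y$. We claim that the bouquets $r\vee r'$, for $r,r'\in\cF_{1,y}$, all lie in one connected component of $\cM_y$. By symmetry, it suffices to connect $r\vee r'$ to $r\vee r''$. Deform $r$, fixing $y$, so that it meets $U$. Slide $r'$ along $r$, deforming it slightly, to a nearby point $y'\in U$. Within $\cF_{1,y'}$, move it to a small deformation of $r''$, and slide back. This proves the claim.

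The union over $y$ of these components is open, since $\cM\to Y$ is a submersion and $\cF_1\to Y$ has local sections. Take for $\cF$ the irreducible curves in this union on which $\cE$ is ample, parametrized with the marked point at $0$.
\end{proof}

All curves of $\cF$ have the same class, which we regard as a cocharacter $\gamma$ of $S$. With the appropriate sign, $r|_{\mathbb A^1}$ has a unique lift $\tilde r$ to $\cT$ with a given initial point such that
\begin{equation}\label{eq:pole}
\gamma(\tau)^{-1}\tilde r(\tau)\quad\text{extends to }\tau=\infty\;.
\end{equation}
This lift is $S$-equivariant and depends holomorphically on the point of $\cF\times_Y\cT$. The tangent space of that manifold is $H^0(r^*\cE)$, and $H^1(r^*\cE(-2))=0$. Hence $\tilde r\mapsto\tilde r'(0)$ is a submersion into the tangent bundle of $\cT$.

\medskip
For the rest of the section, $Y$ is of type (A). Let $\Lambda_0$ be the space of free lines and $\Lambda$ the space of pointed free lines. Then $\Lambda$ is smooth over $Y$ and is a $\pp^1$-bundle over $\Lambda_0$. There is a dense open set $Y^\circ$, defined over $\rr$, such that all lines through a point $y\in Y^\circ$ are free. They form a smooth complete intersection $\Lambda_y\subset\pp(T_yY)=\pp^{n-c-1}$, with equations of degrees $2,\dots,d_i$ for each $i$. It is Fano of positive dimension and spans $\pp(T_yY)$.

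We need a very twisting surface in the sense of \cite{dJHS}. DeLand \cite{De} obtained one when the scheme of lines is smooth. The following construction applies to every $Y$ of type (A).

\begin{lem}\label{lem:twist}
Let $y\in Y^\circ$. There is a map $\zeta\colon\pp^1\to\Lambda$ such that $\zeta^*T_{\Lambda/Y}$ and $\zeta^*T_{\Lambda/\Lambda_0}$ are ample. Its projection $q\colon\pp^1\to Y$ is very free and is a smoothing, with $q(0)=y$ fixed, of a bouquet of lines at $y$.
\end{lem}

\begin{proof}
We first find a very free conic in $\Lambda_y$. Let the vectors $p,p'$ represent two general points. In each equation of $\Lambda_y$, of degree $e$ say, substitute $s^2\alpha p+stx+t^2\alpha p'$. For $|i|<e$, divide the coefficient of $s^{e+i}t^{e-i}$ by its factor $\alpha^{|i|}$. We obtain $\sum(d_i^2-1)\le n-c$ forms in $(\alpha:x)\in\pp^{n-c}$, so they have a common zero. If $\alpha\ne0$, it gives a conic through $p$ and $p'$. If $\alpha=0$, the lines $px$ and $p'x$ lie in $\Lambda_y$; they are free, so their union can be smoothed. In both cases conics join general pairs of points, and a general such conic is very free.

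Let $a=\dim\Lambda_y$. Take a bouquet of $a$ very free conics with independent tangent directions, and twist $T_{\Lambda_y}$ down by one point on each conic. The resulting bundle is nef, and on each conic the tangent line gives a positive subsheaf. So its dual has no nonzero section. By smoothing, we get a curve of degree $2a$ on which $T_{\Lambda_y}$ has summands of degree at least $a+1$.

Compose with a cover of degree $l\ge\dim Y$ and deform. We obtain $\Gamma\colon\pp^1\to\Lambda_y$ of degree $2al$, spanning $\pp(T_yY)$, with summands of degree at least $(a+1)l$. Attach the fibres of $\Lambda\to\Lambda_0$ at $al+1$ general points of $\Gamma$. All components are free in $\Lambda$. Let $\zeta$ be a general smoothing which fixes one further point of $\Gamma$.

The bundle $T_{\Lambda/\Lambda_0}$ restricts to $\cO(-1)$ on $\Lambda_y$, so its degree on $\zeta$ is $2(al+1)-2al=2$. On each attached fibre, $T_{\Lambda/Y}$ is $\cO(-1)^a$ and has no cohomology. Moreover $H^1(\Gamma^*T_{\Lambda_y}(-al-3))=0$. By semicontinuity, $H^1(\zeta^*T_{\Lambda/Y}(-2))=0$, which is the required ampleness. Finally, $q$ smooths a bouquet of free lines whose directions span $T_yY$. Hence $H^0(q^*\Omega_Y)=0$.
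\end{proof}

\section{Approximation along the real fibres}\label{sec:fibres}

Blowing up nonreal points of $X$ does not affect the problem. We may thus assume that there is a real morphism $\rho\colon X\to B$ with connected fibres. For type (C) we take the given ruling. Otherwise we take a general pencil of quadric sections without real base point.

Take another general pencil of quadric sections without real base point. The sections containing a component of a fibre of $\rho$ have codimension at least $2$, so the pencil avoids them. After blowing up its base points, we get $z\colon X\to\pp^1$ such that
$$
\varpi=(\rho,z)\colon X\to B\times\pp^1
$$
is finite and flat, of degree at least $2$.

Let $\cY\to B\times\pp^1$ be the Weil restriction of $P_\xi$ along $\varpi$. It is smooth and quasi-projective, and its fibre over $t$ is the space of sections of $P_\xi$ over the finite scheme $\varpi^{-1}(t)$. Sections of $\cY_b\to\pp^1$ are the same as sections of $P_\xi$ over $X_b$. Call such a section \emph{free} if the vertical tangent bundle of $\cY_b$ is nef along it. For the induced map $s\colon X_b\to Y$, this means
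\begin{equation}\label{eq:free}
H^1(X_b,s^*\cE\otimes z^*\cO(-1))=0\;.
\end{equation}
The free sections form a smooth $B$-scheme $\cS(\xi)$. It is quasi-projective, because $\xi$ determines the degree of $s$.

\begin{prop}\label{prop:fibres}
Suppose that $f$ lifts to a continuous section of $P_\xi(\rr)\to\xr$. Then there are a torsor $\xi'$ on $X$ and a smooth section $b\mapsto g_b$ of $\cS(\xi')(\rr)\to\br$ whose induced map $\xr\to\yr$ is as $\mathcal C^\infty$-close to $f$ as we wish.

For type \textup{(A)}, $g$ can be chosen with the following property. There are reduced real divisors $D$, of arbitrarily large degree over $B$ and finite over $B$, and smooth sections $g^\epsilon$ of $\cS(\xi'(D))(\rr)\to\br$ for small $\epsilon>0$, such that as $\epsilon\to0$:
\begin{itemize}
\item the map induced on $\xr$ by $g^\epsilon$ tends, in the $\mathcal C^\infty$ topology, to that induced by $g$;
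\item if $X_b$ is smooth and transverse to $D$, the graph of $g^\epsilon_b$ in $X_b\times Y$ tends to the union of the graph of $g_b$ and, for each $x\in D\cap X_b$, of a line through $g_b(x)\in Y^\circ$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\Sigma=\br\times\pp^1(\cc)$ and $\Sigma_\rr=\br\times\pp^1(\rr)$. Let $\hh$ be the upper half-plane.

\smallskip
\emph{Step 1. A smooth section of $\cY$ over $\Sigma$.}
After a small change of $f$, we may take its lift $\varphi$ real analytic. The space $\varpi^{-1}(\Sigma)$ is obtained from $\xr$ by attaching conjugate pairs of cells of dimension at most $3$. Since $\cT(\cc)$ is $2$-connected, $\varphi$ extends to a continuous equivariant section over $\varpi^{-1}(\Sigma)$.

Cover $\Sigma$ by finitely many invariant open sets $U$ such that $\varphi(\varpi^{-1}\overline U)$ lies in a disjoint union of fibred holomorphic charts of $P_\xi\to X$, compatible with $\sigma$. Fix an invariant metric on the fibres, and a radius so small that the fibre balls centred at the points $\varphi(x)$ are convex in all these charts. Call a smooth equivariant local section of $\cY|_\Sigma$ \emph{admissible} if the induced section of $P_\xi$ takes its values in these balls and equals $\varphi$ on $\xr$.

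Admissible sections exist near any $t\in\Sigma$. Use the holomorphic extension of $\varphi|_{\xr}$ at the real points of $\varpi^{-1}(t)$, and sections constant in the charts at the other points. Over each $U$, the charts identify the relevant part of $\cY$ with an open set in a sum of copies of $\varpi_*\cO_X$. In these coordinates, admissible sections are stable under convex combinations with smooth invariant coefficients. Patching them one after another, we obtain an admissible section $u$ over $\Sigma$.

Approximate $u|_{\Sigma_\rr}$ by a real analytic section, and modify $u$ nearby to agree with its holomorphic extension. Then $u$ is holomorphic in $z$ near $\Sigma_\rr$, and it still induces a map close to $f$. For type (A), we also arrange that $u(b,i)$ maps $\varpi^{-1}(b,i)$ into $Y^\circ$ for all $b\in\br$. This holds after a general perturbation near $z=\pm i$, since a curve can avoid a set of real codimension $2$.

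\smallskip
\emph{Step 2. Deformations of $u$.}
Cover $u(\Sigma)$ by real affine open sets $U_i\subset\cY$, with $u(\Sigma_\rr)\subset U_1$. On $U_i$, choose real vector fields $\theta_{ij}$ generating the tangent bundle of $\cY$ over $B\times\pp^1$. Let $(\psi_i)$ be an invariant partition of unity subordinate to $(u^{-1}U_i)$, with $\psi_1=1$ near $\Sigma_\rr$. Apply to $u(t)$ successively the flows of the $\theta_{ij}$, for complex times $\psi_i(t)w_{ij}$. This gives a smooth equivariant map over $\Sigma$,
$$
e\colon\Sigma\times\mathbb B\to\cY(\cc),\qquad e(t,0)=u(t)\;,
$$
where $\mathbb B\subset\cc^N$ is a small ball. It is a holomorphic submersion to $\cY_t$ in the variable $w\in\mathbb B$, and it is holomorphic in $z$ near $\Sigma_\rr$. Thus $\dbar e$ is a vertical vector which, for $z\in\hh$, vanishes outside a compact set.

\smallskip
\emph{Step 3. Foliations by rational curves.}
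Let $\cF'\to\cY$ parametrize a point of $\cY_t$ together with a lift to $\cF$ of the induced map $\varpi^{-1}(t)\to Y$. It is a surjective submersion. Its fibres are iterated affine bundles over products of fibres of $\cF\to Y$, so they are connected.

By Section~\ref{sec:curves}, each $r\in\cF'$ defines a curve $r\colon\cc\to\cY_t$ satisfying \eqref{eq:pole}. Weil restriction preserves submersions and commutes with vertical tangent bundles. Hence the vectors $r'(0)$ fill a nonempty open subset of every vertical tangent space. We discard the $r$ with $r'(0)=0$; the fibres stay connected.

Fix $z_0\in\hh$. Any point of $\cF'$ above $u(b_0,z_0)$ extends to a smooth lift $r_b$ of $u(b,z_0)$ over the whole of $\br$: lift locally, and join consecutive lifts along paths in the fibres. Choose polydiscs $H_b\subset\cF'_b$ centred at $r_b$, depending smoothly on $b$, such that
$$
H_b\times\cc\to\cY_b,\qquad(r,\tau)\mapsto r(\tau)
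$$
is a local biholomorphism at $(r_b,0)$. They are obtained by composing flows as in Step~2 and restricting to a suitable complex subbundle of the parameters, which is trivial over $\br$.

Near $u(\br\times\{z_0\})$, let $(\nu,\tau)$ be the inverse map. It is smooth, and holomorphic for fixed $b$. Let $v=\partial/\partial\tau$ be the corresponding vertical vector field.

Such fields span the vertical tangent space at every point $u(b_0,z_0)$. Use a partition of unity and shrink $\mathbb B$. We find fields $v_1,\dots,v_J$ of this kind and discs $O_j\Subset\hh$, with $v_j$ defined near $e(\br\times\overline O_j\times\overline{\mathbb B})$, such that
$$
\dbar e=\sum_{j=1}^Ja_j(b,z,w)\,v_j(e)\qquad(z\in\hh)\;.
$$
Here $a_j$ is smooth and vanishes for $z$ outside a compact subset of $O_j$. Choose smooth $V_j(b,z,w)\in\cc^N$, for $z\in\overline O_j$, with $\partial_we\cdot V_j=v_j(e)$. For type (A), we also construct $v_0$, $O_0$, $V_0$ at $z_0=i$, using parametrized lines through points of $Y^\circ$ in place of $\cF$.

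\smallskip
\emph{Step 4. Concentrating the error in small discs.}
For small $h>0$ and $1\le j\le J$, let $I_j$ be the set of $p\in h(\z[i]+j/J)$ such that the disc $D_p=\{|z-p|\le h/(3J)\}$ lies in $O_j$. All these discs are disjoint. Fix a smooth radial function $\chi$ of integral $1$, supported in $|z|<1/(3J)$, and put $\chi_p(z)=\chi((z-p)/h)$.

Let $\cB$ be the real Banach space of maps $w\colon\pp^1(\cc)\to\cc^N$ of H\"older class $\mathcal C^{1/2}$ with $w(\bar z)=\overline{w(z)}$. For $w$ in a fixed small ball of $\cB$ and for complex parameters $\eta=(\eta_p)$, set
\begin{align*}
\lambda_p&=a_j(b,p,w(p))+\eta_p\qquad(p\in I_j)\;,\\
\Phi(b,w,\eta)(z)&=\sum_{j=1}^J\Big(\sum_{p\in I_j}\lambda_p\chi_p(z)-a_j(b,z,w(z))\Big)V_j(b,z,w(z))\;.
\end{align*}
For a bounded function $\mu$ supported in $Q=\bigcup\overline O_j$, put
$$
T\mu(z)=\frac1\pi\int_Q\Big(\frac{\mu(x)}{z-x}+\frac{\overline{\mu(x)}}{z-\bar x}\Big)\,dA(x)\;.
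$$
Then $\dbar T\mu=\mu$ on $\hh$, the function $T\mu$ is holomorphic outside $Q\cup\sigma Q$, and $T\mu(\infty)=0$. The operator $T$ is bounded from $L^\infty(Q)$ to $\mathcal C^{3/4}$, hence compact into $\cB$. If a bounded sequence $\mu_k$ tends to $0$ as distributions, then $T\mu_k\to0$ pointwise, and therefore in $\cB$.

We claim that $T\Phi(b,w,0)$ and each of its derivatives in $(b,w)$ tend to $0$ uniformly as $h\to0$. Indeed, any derivative of $\Phi$, evaluated on unit vectors, is a sum of boundedly many terms
$$
\Big(\sum_{p\in I_j}A(p)\chi_p-A\Big)V\;,
$$
where $A$ and $V$ are bounded in $\mathcal C^{1/2}$ and $A$ is supported in a fixed compact subset of $O_j$. These terms are uniformly bounded. Since $\int\chi_p=h^2$, comparison with Riemann sums shows that they tend to $0$ as distributions, uniformly in $A$ and $V$. The claim follows.

For small $h$, and then for small $\eta$ and small $\kappa\in\rr^N$, the contraction principle now solves
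\begin{equation}\label{eq:fix}
w=\kappa+T\Phi(b,w,\eta)\;.
\end{equation}
The solution depends smoothly on $(b,\kappa,\eta)$. At $(\kappa,\eta)=0$ it tends to $0$ with $h$, together with all its derivatives in $b$. It is holomorphic on a fixed neighbourhood of $\pp^1(\rr)$. By the Cauchy estimates,
$$
G(z)=e(b,z,w(z))
$$
is as $\mathcal C^\infty$-close to $u$ on $\Sigma_\rr$ as we wish. As $\Phi$ is H\"older continuous, $w$ is $\mathcal C^1$ in $z$, and on $\hh$ we have
\begin{equation}\label{eq:G}
\dbar G=\dbar e+\partial_we\cdot\Phi=\sum_j\sum_{p\in I_j}\lambda_p\chi_p\,v_j(G)\;.
\end{equation}

We can arrange that no $\lambda_p$ vanishes. The functions $\chi_p$ are bounded and have small supports, so $\partial w/\partial\eta_p$ tends to $0$ with $h$, uniformly in $p$. Thus $\partial\lambda_p/\partial\eta_p$ is invertible, and the zero set of $\lambda_p(b,\eta)$ at $\kappa=0$ has real codimension $2$. As $\br$ has dimension $1$, almost every small $\eta$ lies outside the projections of these sets. Fix such an $\eta$, and keep $\kappa$ close to $0$.

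\smallskip
\emph{Step 5. Inserting the poles.}
Let $p\in I_j$ and let $(\nu,\tau)$ be the coordinates attached to $v_j$. By \eqref{eq:G}, $\nu\circ G$ is holomorphic on $D_p$ and $\dbar(\tau\circ G)=\lambda_p\chi_p$. Since $\chi$ is radial, the Cauchy transform $\hat\chi_p$ of $\chi_p$ equals $h^2/(\pi(z-p))$ near $\partial D_p$. The function $\phi_p=\tau\circ G-\lambda_p\hat\chi_p$ is holomorphic on $D_p$. On $D_p\setminus\{p\}$, define
\begin{equation}\label{eq:g}
g_b(z)=\nu(G(z))\Big(\phi_p(z)+\frac{\lambda_ph^2}{\pi(z-p)}\Big)\;,
\end{equation}
where the curve $\nu(G(z))\in\cF'$ is evaluated at the indicated parameter. This agrees with $G$ near $\partial D_p$. Use the conjugate formula on the conjugate discs, and put $g_b=G$ elsewhere.

The section $g_b$ is holomorphic away from the centres. By \eqref{eq:pole} and because $\lambda_p\ne0$, the section $\gamma(z-p)g_b(z)$ extends holomorphically to $p$. Let $\xi'$ be the real torsor obtained by modifying $\xi$ by $\gamma$ along the divisors $z=p$, and by the conjugate cocharacter along the divisors $z=\bar p$. It does not depend on $b$ or $\kappa$. Then $g_b$ is an equivariant holomorphic section of $P_{\xi'}$ over $X_b$. By GAGA it is real algebraic.

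The construction is smooth in $(b,\kappa)$, and $g_b(\infty)=e(b,\infty,\kappa)$. The derivatives in $\kappa$ are therefore holomorphic sections of the vertical tangent bundle which generate it at $\infty$. A bundle on $\pp^1$ with this property is nef, so $g_b$ is free. Taking $\kappa=0$ proves the first assertion.

\smallskip
\emph{Step 6. Adding lines.}
For type (A), choose any number of points $p\in O_0$ outside the previous discs, with $z^{-1}(p)$ reduced. Let $D$ be the sum of these divisors and of their conjugates. Around the new points, choose new disjoint discs and radial functions $\chi_p$ of integral $h^2$ supported inside them. Add $\epsilon\sum\chi_pV_0$ to $\Phi$. For small $\epsilon$, equation \eqref{eq:fix} still has a solution, smooth in $\epsilon$, and the old $\lambda_p$ remain nonzero.

Step~5, with $\lambda_p=\epsilon$ at the new points, produces $g^\epsilon$. If $X_b$ is transverse to $D$, the graph of $g_b^\epsilon$ near a point above $p$ is the image of the curve
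$$
(z-p)(\tau-\phi_p(z))=\epsilon h^2/\pi
$$
under an embedding $D_p\times\pp^1\to X_b\times Y$ ruled by lines. Both this embedding and $\phi_p$ are continuous in $\epsilon$. Letting $\epsilon\to0$ gives the stated limit.
\end{proof}

\section{Spaces of maps from a curve}\label{sec:maps}

Let $Y$ be of type (A), and let $C$ be a smooth projective connected curve over an algebraically closed field $k\supset\cc$. Put $m=2g(C)+1$.

A \emph{handle} is a map $s\colon C\to Y$ which meets $Y^\circ$ and has $H^1(s^*T_Y)=0$. Write $L_s=s^*\cO(1)$. A \emph{family} is a connected component of the smooth space of handles on whose general member $T_Y$ is globally generated. A \emph{comb} is the union, in $C\times Y$, of the graph of a handle $s$ and of one line through $s(x)\in Y^\circ$ for each point $x$ of a reduced divisor $D\geq0$.

The combs form a smooth open subset $\cH$ of the Hilbert scheme, in which nodes can be smoothed independently. There is an Abel morphism $\alpha\colon\cH\to\pic(C)$ which sends a comb to $L_s(D)$ \cite{dJHS}. Let $\cH(L)$ be the set of points of $\alpha^{-1}(L)$ where $\alpha$ is smooth. Since the teeth move freely along $C$, the map $\alpha$ is smooth at every comb with at least $m$ teeth.

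\begin{prop}\label{prop:rc}
Let $A_1,\dots,A_l$ be families. For every line bundle $L$ of large enough degree, all the combs of $\alpha^{-1}(L)$ with handle in $\bigcup A_i$ lie in one connected component of $\cH(L)$. This component is rationally connected.
\end{prop}

The method is that of \cite{dJHS}. We give the proof because we need a prescribed component of a prescribed fibre of $\alpha$.

\begin{proof}
Say that two points of $\cH(L)$ are \emph{linked} if they are joined by a chain of images of open subsets of $\pp^1$ in $\cH(L)$. A \emph{scroll} is a $\pp^1$-bundle $p\colon R\to C$ in $C\times Y$ whose fibres are lines.

\smallskip
\emph{Step 1. Pencils on a scroll.}
Two sections $s,s'$ of a scroll satisfy $\cO_R(s-s')=p^*(L_s\otimes L_{s'}^{-1})$. So if $L_s(D)=L_{s'}(D')=L$, the divisors $s+p^*D$ and $s'+p^*D'$ lie in a pencil. When both belong to $\cH(L)$, they are linked, since $\alpha$ is constant on rational curves.

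The varieties $\Lambda_y$ are rationally connected. Hence every handle lies on a scroll \cite{GHS}, and a tooth can be replaced by any other within the linkage class. It follows that, for $\deg L\ge\deg L_s+m$, all the combs of $\cH(L)$ with handle $s$ are linked. Denote their class by $[s]_L$. If $s$ and $s'$ lie on one scroll, then $[s]_L=[s']_L$ whenever both are defined.

\smallskip
\emph{Step 2. For two families $A,A'$, there is $e_1$ such that $[s]_L=[s']_L$ for general $(s,s')\in A\times A'$ and all $L$ of degree at least $e_1$.}
The points $y''$ joined by lines to two general points $y,y'$ are cut out in $\pp^n$ by equations of degrees $1,1,\dots,d_i-1,d_i-1,d_i$, for each $i$. These degrees add up to $\sum d_i^2\le n$. The lines involved are free, so the space of such triples is smooth of the expected dimension, and smooth over $Y$ by $y''$. By generic smoothness, its general fibre over $Y\times Y$ is a smooth Fano complete intersection of positive dimension. Let $W$ be a smooth projective model on which $y,y',y''$ are morphisms.

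For general $(s,s')$, the pull-back of $W\to Y\times Y$ to $C$ is a smooth variety, with rationally connected general fibre. By \cite{GHS} and \cite[IV.6.10]{Ko96}, it has a section through a general point whose normal bundle has $H^1=0$. Along this section $H^1(T_W)=0$, and $T_W$ maps generically onto $T_Y$ by $y''$. So its projection $s''$ is a handle, which shares a scroll with $s$ and a scroll with $s'$. The section deforms with $(s,s')$, so $\deg L_{s''}$ can be taken constant on a dense open set. Now apply Step~1.

\smallskip
\emph{Step 3. A sequence of twisting families.}
For a family $A$, the combs with handle in $A$ and $j$ teeth form an irreducible set. Their smoothings lie in one family, denoted $A+j$, and $(A+j)+j'=A+(j+j')$.

Take $\zeta$ and $q$ from Lemma~\ref{lem:twist}, and let $\delta=\deg q^*\cO(1)$. For $t\ge m$, the maps $\phi\colon C\to\pp^1$ of degree $t$ form an irreducible variety, so the maps $q\circ\phi$ lie in one family $Q_t$. We have $Q_{t+1}=Q_t+\delta$. Indeed, members of $Q_{t+1}$ degenerate to $q\circ\phi$ with a tail $q$ attached at a point of $\phi^{-1}(0)$. The tail degenerates to a bouquet of $\delta$ lines, and the result is also a limit of combs whose $\delta$ teeth come together. All these stable maps are unobstructed. Let $Z_e$ be the family of degree $e$ in the sequence $Q_m+j$.

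A section $s$ of a scroll $R$ of free lines is a map $C\to\Lambda$. The pull-back of $T_{\Lambda/Y}$ is $V_s=p_*(N_R(-s))$, where $N_R$ is the normal bundle in $C\times Y$. If $H^1(V_s)=0$, the scroll follows every small deformation of $s$.

Suppose that the self-intersection $s^2$ on $R$ is nonnegative and that $\deg D\ge m$. The bundle $p_*\cO_R(s+p^*D)$ is an extension of line bundles of degree at least $m$, so it is globally generated. Hence a general member $\tilde s$ of $|s+p^*D|$ is a section, and $V_{\tilde s}=V_s(-D)$.

For large $e$, write $e=t\delta+j$ with $m\le j<m+\delta$. Apply the last remark to $\zeta\circ\phi$ and to a general $D$ of degree $j$. We get a member $s'$ of $Z_e$ for which $V_{s'}$ is a sum of line bundles of degree at least $t-j$. So there is $e_0$ such that, for $e\ge e_0$, a general $s'\in Z_e$ lies on a scroll of free lines with
\begin{equation}\label{eq:twist}
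s'^2\ge m,\qquad H^1(V_{s'}\otimes N^{-1})=0\quad\text{for all }N\in\pic^m(C)\;.
\end{equation}

\smallskip
\emph{Step 4. Induction on the degree.}
By Step~2, choose a handle $s_*$ and an integer $e_1$ such that $[s]_L=[s_*]_L$ when $\deg L\ge e_1$ and $s$ is general in one of $A_1,\dots,A_l,Z_{e_0},\dots,Z_{e_0+m-1}$. We show that every $Z_e$ with $e\ge e_0$ has a dense open subset $U_e$ on which
$$
[s]_L=[s_*]_L\quad\text{whenever }\deg L\ge\max(e_1,e+m)\;.
$$

Suppose $U_e$ is given. Take $s'\in U_e$ satisfying \eqref{eq:twist}, a reduced divisor $D$ of degree $m$ with $s'(D)\subset Y^\circ$, and a general $s\in|s'+p^*D|$. Then $s\in Z_{e+m}$ and $H^1(V_s)=0$. The scroll follows the deformations of $s$. The section $s'$ follows the deformations of the scroll, because $s'^2\ge m$. So every map in a Zariski neighbourhood of $s$ shares a scroll with a member of $U_e$. By Step~1, this neighbourhood provides $U_{e+m}$.

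Finally, let $\deg L=e+m\ge\max(e_1,e_0+m)$. In the construction just made, choose $D$ general in $|L\otimes L_{s'}^{-1}|$. Then $s\in\cH(L)$. By Step~1, a whole neighbourhood of $s$ in $\cH(L)$ is linked to $[s_*]_L$. A smooth compactification of the component containing $[s_*]_L$ is thus rationally chain connected, hence rationally connected. The combs of $\alpha^{-1}(L)$ with handle in $A_i$ form an irreducible subset of $\cH(L)$ which meets $[s_*]_L$, so they lie in this component.
\end{proof}

The next lemma is essentially known, see \cite{Ta}. We recall the argument.

\begin{lem}\label{lem:dp}
A Del Pezzo surface of degree at least $4$ is of type \textup{(C)}.
\end{lem}

\begin{proof}
We work over $\cc$. General free curves avoid any finite set, so after blowing up we may assume that the degree is $4$. Fix a class $\beta$. The conic classes form five pairs $\{F,-K_Y-F\}$. Choose $F,F'$ in different pairs so that $a=\beta\cdot F$ and $a'=\beta\cdot F'$ are at most $-K_Y\cdot\beta/2$. They present $Y$ as the blow-up of $\pp^1\times\pp^1$ at four points $(p_i,p_i')$, with exceptional curves $E_i$. Put $l=\sum\beta\cdot E_i$. As $-K_Y\cdot\beta=2a+2a'-l$, we have $l\le2a$ and $l\le2a'$.

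A very free map $r$ of class $\beta$ gives disjoint divisors $D_i=r^*E_i$. The local sections of $\cO(a)^2$ which lie in the line $p_i$ along $D_i$ form a bundle of rank $2$ and degree $2a-l\ge0$. The first coordinate of $r$ is a nowhere vanishing section of this bundle, so $H^1=0$ and $h^0=2a-l+2$. The same holds for the second coordinate. Thus the space of very free maps injects into a fibre product of two projective bundles over an open subset of $\prod\pp^{\beta\cdot E_i}$. This variety is irreducible and rational, and both spaces have pure dimension $2a+2a'-l+2$. The lemma follows.
\end{proof}

\section{Maps from an arbitrary surface}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
By Lemma~\ref{lem:lift}, it suffices to approximate a map $f$ which lifts to some $P_\xi$. Take $\xi'$ and $g$ from Proposition~\ref{prop:fibres}. We first show that $g$, or $g^\epsilon$ for type (A), takes its values in a connected component $\cZ$ of the scheme of free sections whose geometric generic fibre is irreducible and rationally connected. Let $C$ be the geometric generic fibre of $\rho$.

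For type (B), $\cT_\cc$ is open in a linear representation of $S_\cc$ \cite{Cox}. So the geometric generic fibre of $\cS(\xi')$ is open in a vector space, and we take $\cZ=\cS(\xi')$.

For type (C), $C=\pp^1$, and $\xi'$ determines the class of the induced maps $C\to Y$. By \eqref{eq:free} and since $\deg\varpi\ge2$, these maps are very free. So the geometric generic fibre of $\cS(\xi')$ is open in an $S$-torsor over the space of very free maps of that class. Again we take $\cZ=\cS(\xi')$.

For type (A), \eqref{eq:free} shows that the handles on $C$ coming from $\cS(\xi')$ belong to finitely many families. Take $D$ as in Proposition~\ref{prop:fibres}, so large that Proposition~\ref{prop:rc} applies to these families and to $L=\xi'(D)$. Let $B'\subset B$ be the open set where $X_b$ is smooth and transverse to $D$. The spaces $\cH(L|_{X_b})$ form a smooth scheme over $B'$. So do the combs with handle given by a point of $\cS(\xi')$ and with teeth over $D$.

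On $C$, all these combs lie in one component of $\cH(L)$, which is therefore Galois invariant. Hence, over $B'$, they lie in one connected component $\cH'$, whose geometric generic fibre is irreducible and rationally connected. Choose a point $b\in B'(\rr)$ on each component of $\br$. For small $\epsilon$, the graphs of the $g_b^\epsilon$ lie in $\cH'$, since they tend to such combs within the fibre of $\alpha$. The inverse image of $\cH'$ in $\cS(L)$ is open in a $\mathbb G_m$-torsor over an open subset of $\cH'$. Its closure is a connected component $\cZ$ of $\cS(L)$ of the required kind. By continuity, $g^\epsilon$ takes all its values in $\cZ$.

In each case, approximate our smooth section of $\cZ(\rr)\to\br$ by a real analytic one. Apply Theorem~\ref{theo:wu} to a regular compactification of $\cZ$ over $B$. We get an algebraic section which is $\mathcal C^\infty$-close to ours. It lies in $\cZ$ over a Zariski neighbourhood $B''$ of $\br$. Evaluation gives a real morphism $\rho^{-1}(B'')\to Y$. Its restriction to $\xr$ is a regular map which is $\mathcal C^\infty$-close to $f$.
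\end{proof}

\section{Surfaces with a real ruling}\label{sec:ruled}

It remains to compute the three groups for a real ruling $\rho\colon X\to B$. Contract $X$ to a relatively minimal conic bundle $X_0$. We recall its structure from \cite[Section~4]{Ma}. The components of $X_0(\rr)$ are tori and Klein bottles fibred over components of $\br$, and spheres lying over arcs. The singular fibres lie over the ends of these arcs. Each has the form $E+\sigma E$, where $E$ meets $X_0(\rr)$ transversally at one point.

\begin{prop}\label{prop:groups}
Let $\rho\colon X\to B$ be a real ruling.
\begin{itemize}
\item[(a)] A class belongs to $\halg(X)$ if and only if it takes the same value on $X_b(\rr)$ for all smooth real fibres.
\item[(b)] \textup{(Mangolte)} A class belongs to $\hcalg(X)$ if and only if it vanishes on the torus components and has constant parity on $K'$.
\item[(c)] A pair $(c,\varepsilon)$ belongs to $\herm(X)$ if and only if $c$ vanishes on the torus components and has even total degree above each component of $\br$.
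\end{itemize}
\end{prop}

\begin{proof}
(a) The value of $w_1(L)$ on $X_b(\rr)$ is $L\cdot X_b$ modulo $2$, so the condition is necessary. Conversely, suppose the common value is $1$. Then all smooth real fibres have real points, so $\rho$ has a real section by Witt's theorem \cite{Wi}. Subtracting its class, we may assume that the common value is $0$. Modulo classes of exceptional curves, our class then comes from $X_0$. On a torus or a Klein bottle fibred over a circle, a class which vanishes on the fibre is a multiple of the class dual to the fibre. Spheres contribute nothing. So the class is algebraic.

(b) This is the computation of \cite[Sections~3--5]{Ma}, which does not use the genus of $B$.

(c) Let $L$ be Hermitian. It has degree $0$ on a real exceptional curve, and opposite degrees on a conjugate pair $E,\sigma E$. The Hermitian bundle $\cO(E-\sigma E)$ of a disjoint pair is trivial on $\xr$. Hence $\herm(X)$ is the pull-back of $\herm(X_0)$. The group described in (c) is also the pull-back of the one described for $X_0$. So we may assume $X=X_0$.

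Since $L$ has degree $0$ on the fibres, $L=\cO(\Delta)$ with $\Delta$ vertical. The Hermitian structure is given by a function $\phi\in\rr(B)^*$ such that
$$
\Delta+\sigma\Delta=\rho^*\operatorname{div}\phi\;.
$$
Its sign on a component $M$ is the sign of $\phi$ at a general point of $\rho(M)$. For a given $\phi$, such a $\Delta$ exists exactly when $\phi$ has even order at every real point with smooth fibre.

Whole fibres restrict to $0$ in $H^2(\xr,\z)$, so $c$ vanishes on the tori and the Klein bottles. If $\Delta$ contains $aE+a'\sigma E$ in a singular fibre, then $\phi$ has order $a+a'$ there, and the contribution to the degree on the adjacent sphere is $\pm(a-a')$. Call \emph{gaps} the arcs of $\br$ between the images of consecutive spheres. The degree on a sphere is thus subject to exactly one constraint: it is odd if and only if $\phi$ has opposite signs on the two adjacent gaps.

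The signs of $\phi$ on the components of the complement in $\br$ of the singular values can be prescribed arbitrarily \cite{Wi}. So $\varepsilon$ is arbitrary. Suitable signs on the gaps exist if and only if the total degree above each circle is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ruled}]
A line bundle $L$ on $Y_\cc$ has a Hermitian structure if and only if $\sigma^*L\cong L^{-1}$. The result therefore follows from Theorem~\ref{theo:general} and Proposition~\ref{prop:groups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The surface $Y$ is of type (C) and has a real ruling over $\pp^1$ \cite[Chapter~VI]{Si}. By Proposition~\ref{prop:groups}, complex line bundles have arbitrary degrees on the two spheres, and Hermitian ones have arbitrary degrees with even sum. Condition (a) of Theorem~\ref{theo:ruled} is empty, and (c) is the stated parity condition. The latter forces even degree on each member of $K'$, so (b) reduces to the condition on the tori.
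\end{proof}

\begin{rem}
Condition (a) can be restrictive even when $\xr$ is connected. Take the conic bundle $x^2+y^2=\phi$ over a curve with two ovals, where $\phi$ is positive on one oval and negative on the other. Then $\xr$ is a torus and $\halg(X)$ is generated by the fibre. So no diffeomorphism from $\xr$ to $\pp^1(\rr)\times\pp^1(\rr)$ can be approximated. Such surfaces have to be added to the exceptions in \cite[Theorem~1.2]{Ma}.
\end{rem}

\end{document}
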